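\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sch}{\mathfrak{S}}
\newcommand{\gro}{\mathfrak{G}}
\newcommand{\las}{\mathfrak{L}}
\newcommand{\SVT}{\mathrm{SVT}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\stage}{\mathrm{stage}}

\begin{document}

\title[Schubert products before they stabilize]{Schubert products before they stabilize: \\ Stanley symmetric functions, keys \\ and lattice tableaux}
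\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li, and then Assaf and Searles, expressed a product of Stanley symmetric functions through the Schubert structure constants of $1^m\times u$ and $1^m\times v$ for large $m$. Hardt and Wallach found the least $m$ that works. We give a positive formula valid for every $m\geq 0$, by assigning to each Littlewood--Richardson tableau the stage at which it appears. It comes from a rule for the key expansion of a product of two Schubert polynomials, with terms grouped by shape and first column. As a consequence, we find in closed form every position that the value $1$ takes in a term of a Schubert product, and an exact stabilization point for each position. All results hold for Grothendieck polynomials as well.
\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomials $\sch_w$ of Lascoux and Sch\"utzenberger \cite{LS82} multiply like the Schubert classes of the flag variety, so their structure constants $c_{u,v}^w$ are nonnegative. Write $1^m\times w$ for $w$ with $m$ fixed points prepended. As $m$ grows, $\sch_{1^m\times w}$ converges to the Stanley symmetric function $S_w$ \cite{Sta84,Mac91}. Call the Schubert expansion of $\sch_{1^m\times u}\sch_{1^m\times v}$ \emph{stage $m$} of the product. Li \cite{Li14} showed that each stage retains the terms of the one before and that new terms eventually stop appearing. Hence, for large $m$,
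\begin{equation}
  S_u S_v = \sum_w c_{1^m\times u,1^m\times v}^{w}\, S_w.
  \label{e:stable}
\end{equation}

Li proved that $m\geq\inv(u)+\inv(v)$ suffices. Assaf and Searles gave a positive rule for the slide expansion of a Schubert product and used it to lower this bound \cite[Theorem~5.13, Corollary~5.17]{AS17}. Hardt and Wallach \cite{HW24}, also working with slide polynomials, found the exact threshold and proved Li's conjecture that every stage up to it has a new term. They later showed that the threshold is the same in equivariant $K$-theory \cite{HW25}. These results say when the right side of \eqref{e:stable} becomes the whole product, but not what it is before then.

In this paper, we evaluate it for every $m\geq 0$. The Schur expansion of $S_uS_v$ is indexed by triples $\tau$ made of an Edelman--Greene tableau for $u$, one for $v$, and a Littlewood--Richardson tableau. From the keys of these tableaux we define an explicit integer $\stage(\tau)$, and Theorem~\ref{thm:stage} states that
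\begin{equation}
  \sum_w c_{1^m\times u,1^m\times v}^{w}\, S_w = \sum_{\stage(\tau)\leq m} s_{\nu(\tau)}
  \qquad\text{for all } m\geq 0.
  \label{e:main}
\end{equation}
This follows from our main result, Theorem~\ref{thm:main}, which counts the Edelman--Greene tableaux of the terms of $\sch_u\sch_v$ having any given shape and first column. The closest earlier statements we know are the extremal results of \cite{HW24} on increasing suffixes and nonzero rows of Lehmer codes. We work throughout with Grothendieck polynomials and recover the Schubert case in lowest degree. Section~\ref{sec:lascoux} collects the tableau formulas of Yu \cite{Yu23} and of Shimozono and Yu \cite{SY23} that make this possible.

Our starting point is that the linear map $\sch_w\mapsto S_w$ is Demazure symmetrization. The symmetrized product of two key polynomials is the character of a Kostant--Kumar module \cite{Kum88}. These modules were decomposed by Kushwaha, Raghavan and Viswanath \cite{KRV21}; see also \cite{LLM02,Jos03}. In Section~\ref{sec:lattice} we prove the $K$-theoretic form of this decomposition that we need, by adapting the cancellation argument of Littelmann \cite{Lit94} to set-valued tableaux. The lowest degree parts of the results there are known. In Section~\ref{sec:remove} we set an arbitrary collection of variables to zero before symmetrizing, and in Section~\ref{sec:struct} we let the collection vary to isolate the first column.

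We return to stability in Section~\ref{sec:stable}. The new terms at a stage are those with $w_1\neq 1$, and Theorem~\ref{thm:position} lists all positions of the value $1$ among the terms of a product. Each position thus has its own stabilization point, given by a closed formula, and the largest of them is the threshold of Hardt and Wallach.

Two recent preprints \cite{Pre26a,Pre26b} give nonnegative rules for individual Schubert structure constants in cohomology, using linear algebra. We do not use them. Our rule computes only certain sums of structure constants, but it counts classical tableaux and holds in $K$-theory.

\section{Lascoux polynomials}
\label{sec:lascoux}

\subsection{Demazure operators}

Let $[n]=\{1,\ldots,n\}$. For a finite set $A$ of integers, let $|A|_t$ be the number of its elements that are at most $t$. The \emph{columns} of a weak composition $a$ are the nested sets
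\[
  a^{(j)}=\{r \mid a_r\geq j\},\qquad j\geq 1,
\]
almost all of which are empty. If $\lambda=\sort(a)$ is the partition that rearranges $a$, then $a^{(j)}$ has $\lambda'_j$ elements. For weak compositions with $\sort(c)=\sort(a)$, write $c\preceq a$ if $|c^{(j)}|_t\geq |a^{(j)}|_t$ for all $j$ and $t$. Let $\sigma_r a$ be the result of putting $a_r,a_{r+1}$ in weakly increasing order. On each column, $\sigma_r$ replaces $r$ by $r+1$ unless $r+1$ is already present.

Define operators on $\mathbb{Z}[x_1,x_2,\ldots]$ by
\[
  \partial_r f=\frac{f-s_rf}{x_r-x_{r+1}},\qquad \pi_r f=\partial_r\bigl(x_r(1+x_{r+1})f\bigr).
\]
The $\pi_r$ are idempotent and satisfy the braid relations. The \emph{Lascoux polynomials} are determined by $\las_\lambda=x^\lambda$ for partitions $\lambda$ and by $\pi_r\las_a=\las_{\sigma_ra}$. They form a basis of the polynomial ring, and the lowest degree part of $\las_a$ is the \emph{key polynomial} $\kappa_a$. Our conventions are those of \cite{SY23,Yu23} with $\beta=1$.

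Let $\Pi_N$ be the product of the $\pi_r$ along a reduced word for the longest element of $\mathcal{S}_N$, so that $\Pi_N\pi_r=\Pi_N$ for $r<N$. If $a^{(1)}\subseteq[N]$, then
\begin{equation}
  \Pi_N\las_a=G_{\sort(a)}(x_1,\ldots,x_N),
  \label{e:sym}
\end{equation}
where $G_\nu$ is the stable Grothendieck function, whose lowest degree part is the Schur function $s_\nu$. The polynomials $G_\nu(x_1,\ldots,x_N)$ with $\ell(\nu)\leq N$ are linearly independent. Since $\pi_rf$ is symmetric in $x_r,x_{r+1}$, and $\pi_r$ commutes with multiplication by such polynomials, we have
\begin{equation}
  \Pi_N(\pi_rf\cdot g)=\Pi_N(\pi_rf\cdot\pi_rg)=\Pi_N(f\cdot\pi_rg)\qquad\text{for } r<N.
  \label{e:adjoint}
\end{equation}

\subsection{Set-valued tableaux}

A \emph{set-valued tableau} \cite{Buc02} fills a Young diagram with finite nonempty sets of positive integers, so that every choice of one entry from each cell is a semistandard Young tableau. Its weight $\wt(T)$ counts the occurrences of each letter. Its \emph{word} reads the columns from left to right, the cells of a column from largest to smallest, and the letters of a cell in increasing order.

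\begin{definition}[\cite{Yu23}]
  The \emph{right key} of a set-valued tableau $T$ of shape $\mu$ is the rearrangement $K_+(T)$ of $\mu$ whose $j$th column is found as follows. Begin with the empty set and read the word of the columns $j,j+1,\ldots$ of $T$. Each letter $x$ replaces the largest element of the set that is at most $x$, or is added if there is none. Let $\SVT(a)$ be the set of all $T$ with $K_+(T)\preceq a$.
\end{definition}

For example, if the first column of $T$ has cells $\{1\},\{2,4\}$ and the second has the cell $\{1,3\}$, then the word is $24113$ and $K_+(T)=(0,0,2,1)$. Note that the largest letter of $T$ always lies in $K_+(T)^{(1)}$.

Fix $r$, and pair letters in the word of $T$ by treating $r+1$ as a left parenthesis and $r$ as a right parenthesis. Every unpaired $r$ lies to the left of every unpaired $r+1$.

\begin{theorem}[\cite{Yu23}]
  For every weak composition $a$, we have
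  \begin{equation}
    \las_a=\sum_{T\in\SVT(a)}x^{\wt(T)}.
    \label{e:yu}
  \end{equation}
  For each $r$, the set-valued tableaux of a given shape are partitioned into sequences $T_0,T_1,\ldots,T_{2k}$, which we call \emph{$r$-strings}, such that
  \begin{enumerate}
  \item $T_0$ has $k$ unpaired letters $r$ and no unpaired $r+1$;
  \item $T_{2s+1}$ arises from $T_{2s}$ by adding $r+1$ to a cell containing $r$, and the new letter is the leftmost unpaired $r+1$;
  \item $T_{2s+2}$ arises from $T_{2s+1}$ by removing the rightmost unpaired $r$, which lies in a cell containing $r+1$.
  \end{enumerate}
\end{theorem}

The strings are generated by Yu's square root operator $f'_r$. The next lemma is a form of his string property for right keys, and we include a proof.

\begin{lemma}
  Along an $r$-string, the number $|K_+(T_s)^{(j)}|_t$ is constant for $s\geq 1$. If $t\neq r$, then it is constant for $s\geq 0$.
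  \label{lem:string}
\end{lemma}

\begin{proof}
  By Schensted's theorem, the number of elements of $K_+(T)^{(j)}$ that exceed $t$ is the greatest length of a strictly decreasing subword, with all letters exceeding $t$, in the word of the columns $j,j+1,\ldots$. If $t>r$, these subwords do not change along the string. If $t=r$, only the insertions of $r+1$ matter. After the first insertion there is always an $r+1$ further right, which can replace the new letter at the end of a decreasing subword.

  Let $t<r$, and let $x$ be the letter of $T_{2s+1}$ that was just added or is about to be removed. We show that a decreasing subword through $x$ can avoid $x$ with no loss of length. If it has no other letter from $\{r,r+1\}$, exchange $x$ for the other such letter in its cell, which is adjacent to it in the word. If it has another such letter $y$, then, as $x$ is unpaired, $y$ is paired with a letter lying between $x$ and $y$. Use that letter in place of $x$.
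\end{proof}

\subsection{Grothendieck polynomials}

The \emph{Grothendieck polynomials} are defined by $\gro_{n\cdots21}=x_1^{n-1}\cdots x_{n-1}$ and $\gro_{ws_r}=\partial_r((1+x_{r+1})\gro_w)$ when $w_r>w_{r+1}$. They form a basis of the polynomial ring, and $G_w=\lim_{m}\gro_{1^m\times w}$. The lowest degree parts of $\gro_w$ and $G_w$ are $\sch_w$ and $S_w$. From now on, define $c_{u,v}^w$ by
\[
  \gro_u\gro_v=\sum_w c_{u,v}^w\,\gro_w.
\]
These integers are nonnegative \cite{Bri02} and vanish unless $\inv(w)\geq\inv(u)+\inv(v)$. When equality holds, they are the Schubert structure constants of the introduction.

A \emph{Hecke word} for $w$ is a word that produces $w$ from the identity when each letter $r$ in turn puts the entries in positions $r,r+1$ in decreasing order. Let $\Inc(w)$ be the set of tableaux with strictly increasing rows and columns whose word, reversed, is a Hecke word for $w$. Those with $\inv(w)$ cells are the Edelman--Greene tableaux \cite{EG87}, and we call them \emph{reduced}.

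The \emph{left key} $K_-(P)$ of $P\in\Inc(w)$ is a rearrangement of the shape of $P$. To find its $j$th column, slide the first $j$ columns of $P$ to the opposite corner of their bounding rectangle by $K$-theoretic jeu de taquin, and take the leftmost column; see \cite{RY21,SY23}. In particular, $K_-(P)^{(1)}$ is the first column of $P$. The following was conjectured by Reiner and Yong \cite{RY21}, and its stable limit is due to \cite{BKSTY08}.

\begin{theorem}[\cite{SY23}]
  For every permutation $w$, we have
  \begin{equation}
    \gro_w=\sum_{P\in\Inc(w)}\las_{K_-(P)}\qquad\text{and}\qquad G_w=\sum_{P\in\Inc(w)}G_{\mathrm{shape}(P)}.
    \label{e:SY}
  \end{equation}
\end{theorem}

We use two further facts about left keys. First, the slides preserve the permutation represented by the word \cite{BS16}. So each column of $K_-(P)$, listed in increasing order, ends some Hecke word for $w$. Second, call a reduced word \emph{frank} if the lengths of its maximal decreasing runs rearrange the column lengths of its Edelman--Greene insertion tableau. By the key expansion in \cite{RS95}, the nonempty columns of the compositions $a$ for which $\kappa_a$ occurs in $\sch_w$ are exactly the first runs of the frank reduced words for $w^{-1}$.

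\begin{definition}
  For $k\geq 0$, let
  \[
    I_k(w)=\{i \mid w_i>w_j \text{ for some } j \text{ with } i<j\leq k+1\}.
  \]
\end{definition}

For example, $I_3(24153)=\{1,2\}$ and $I_4(24153)=\{1,2,4\}$.

\begin{lemma}
  Let $w$ be a permutation and $k\geq 0$.
  \begin{enumerate}
  \item For $P\in\Inc(w)$, the least positive integer missing from the first column of $P$ is $w^{-1}(1)$.
  \item If $P\in\Inc(w)$ and $Z$ is a column of $K_-(P)$ with $k+1\notin Z$, then $Z\cap[k]\subseteq I_k(w)$.
  \item For some reduced $P\in\Inc(w)$, the set $I_k(w)$ is a column of $K_-(P)$.
  \end{enumerate}
  \label{lem:columns}
\end{lemma}

\begin{proof}
  For (1), the letters outside the first column exceed $1$, so they leave the value $1$ in position $1$. The first column is then applied in increasing order, and it moves $1$ to the right until a letter is missing.

  For (2), take a Hecke word for $w$ that ends with $Z$. A maximal interval $p,p+1,\ldots,q$ of $Z$ carries the least entry in positions $p,\ldots,q+1$ to position $q+1$, and later letters do not touch these positions. So $w_i>w_{q+1}$ for $p\leq i\leq q$. If the interval meets $[k]$, then $q\leq k$.

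  For (3), we may assume that $I_k(w)$ is nonempty. Let $w[n]\in\mathcal{S}_n$ have the same relative order as $w_1\cdots w_n$. We show by induction on $n\geq k+1$ that $I_k(w)$ is the first run of a frank word for $w[n]^{-1}$. This suffices, as $w[n]=w$ for large $n$. A Schubert polynomial contains the key polynomial of its Lehmer code, as one sees from leading monomials. The code of $w[k+1]$ has first column $I_k(w)$, which settles $n=k+1$.

  Let $\rho$ be such a word for $w[n-1]^{-1}$, and let $q$ be the last entry of $w[n]$. Appending the run $n-1,n-2,\ldots,q$ to $\rho$ gives a reduced word for $w[n]^{-1}$. Insert this run into a row whose entries are less than $n-1$. The letter $n-1$ is appended. Each later letter $x$ finds $x+1$ in the row, so it passes $x+1$ to the next row and leaves an $x$ in this one. The next row therefore receives $n-1,\ldots,q+1$. Hence each of the first $n-q$ rows gains one cell, the shape gains a column of length $n-q$, and the longer word is frank.
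\end{proof}

\section{Symmetrized products}

\subsection{Lattice tableaux}
\label{sec:lattice}

\begin{definition}
  For partitions $\lambda,\mu$, let $\LR(\lambda,\mu)$ be the set of set-valued tableaux $T$ of shape $\mu$ such that $\lambda+\wt(\omega)$ is a partition for every suffix $\omega$ of the word of $T$. For such $T$, put $\nu(T)=\lambda+\wt(T)$.
\end{definition}

Buch's rule \cite{Buc02} states that $G_\lambda G_\mu=\sum_{T\in\LR(\lambda,\mu)}G_{\nu(T)}$. We refine it by right keys.

\begin{lemma}
  Let $\ell(\lambda)\leq N$, let $c^{(1)}\subseteq[N]$, and put $\mu=\sort(c)$. Then
  \[
    \Pi_N(x^\lambda\las_c)=\sum_{T\in\LR(\lambda,\mu)\cap\SVT(c)}G_{\nu(T)}(x_1,\ldots,x_N).
  \]
  \label{lem:cancel}
\end{lemma}

\begin{proof}
  By \eqref{e:sym} and \eqref{e:yu}, we must show that the tableaux in $\SVT(c)\setminus\LR(\lambda,\mu)$ contribute zero. Given such a $T$, let $\omega$ be the shortest suffix for which $\lambda+\wt(\omega)$ is not a partition. It begins with a letter $r+1\leq N$. Putting $p=\lambda_r-\lambda_{r+1}$, this letter is the $(p+1)$st unpaired $r+1$ from the right. So $T$ lies in the tail $T_{2p+1},\ldots,T_{2k}$ of its $r$-string.

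  By Lemma~\ref{lem:string}, the whole tail lies in $\SVT(c)$. All changes along the tail occur to the left of $\omega$, so each of its members has the same shortest bad suffix. The tails therefore partition $\SVT(c)\setminus\LR(\lambda,\mu)$.

  Write $x^{\lambda+\wt(T_0)}=x_r^{p+k}g$, where the monomial $g$ is symmetric in $x_r,x_{r+1}$. Then
  \[
    \sum_{s=2p+1}^{2k}x^{\lambda+\wt(T_s)}=x_{r+1}(1+x_r)\cdot g\sum_{s=p+1}^{k}x_r^{p+k-s}x_{r+1}^{s-1}.
  \]
  Multiplying by $x_r(1+x_{r+1})$ makes this symmetric in $x_r,x_{r+1}$. So it is killed by $\pi_r$, and hence by $\Pi_N$.
\end{proof}

To treat two arbitrary factors, we use the following statistics. For finite sets $A,B$ of positive integers, and for a set-valued tableau $T$ with $\lambda$ understood, put
\begin{equation}
  \delta(A,B)=\max_{t\geq 0}\bigl(|A|_t+|B|_t-t\bigr),\qquad e_{ij}(T)=\bigl|K_+(T)^{(j)}\cap[\lambda'_i]\bigr|.
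  \label{e:stats}
\end{equation}
For example, $\delta(\{1,2,4\},\{1,2,3\})=2$. The indices $i,j$ always range over all positive integers. If $T$ has shape $\mu$, then $e_{ij}(T)=0$ when $i>\lambda_1$ or $j>\mu_1$.

\begin{proposition}
  Let $a,b$ be weak compositions with $a^{(1)},b^{(1)}\subseteq[N]$, and put $\lambda=\sort(a)$ and $\mu=\sort(b)$. Then
  \[
    \Pi_N(\las_a\las_b)=\sum_T G_{\nu(T)}(x_1,\ldots,x_N),
  \]
  summed over the $T\in\LR(\lambda,\mu)$ with letters in $[N]$ such that
  \begin{equation}
    e_{ij}(T)\geq\delta(a^{(i)},b^{(j)})\qquad\text{for all } i,j.
    \label{e:overlap}
  \end{equation}
  Moreover, some $T$ in this sum has one letter in each cell and gives equality in \eqref{e:overlap} for all $i,j$.
  \label{prop:product}
\end{proposition}

\begin{proof}
  We first claim that $\delta(\sigma_rA,B)=\delta(A,\sigma_rB)$. Put $h(t)=|\sigma_rA|_t+|B|_t-t$. If $r\notin\sigma_rA$, then $h(r)\leq h(r-1)$. If $r\in\sigma_rA$, then also $r+1\in\sigma_rA$, and $h(r)\leq h(r+1)$. Thus $\delta(\sigma_rA,B)$ is the maximum of $|A|_t+|B|_t-t$ over $t\neq r$. This is symmetric in $A$ and $B$, which proves the claim.

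  By the claim and \eqref{e:adjoint}, replacing a pair $(\sigma_ra',b')$ by $(a',\sigma_rb')$, where $r<N$, changes neither the symmetrized product nor the values of $\delta$ on pairs of columns. Such moves take $(a,b)$ to a pair $(\lambda,c)$. Divide $[N]$ into \emph{blocks}, the maximal intervals on which $\lambda$ is constant. Since $\sigma_r\lambda=\lambda$ when $r,r+1$ share a block, further moves make $c$ weakly increasing on each block. As $\delta([p],B)=|B|_p$, we have
  \begin{equation}
    \delta(a^{(i)},b^{(j)})=|c^{(j)}|_{\lambda'_i}.
    \label{e:c}
  \end{equation}

  A column $B$ of $c$ meets each block $(p,q]$ in a final segment, so $|B|_t=\max(|B|_p,\,|B|_q-q+t)$ for $p\leq t\leq q$. Hence a set $K\subseteq[N]$ of the same size as $B$ satisfies $|K|_t\geq|B|_t$ for all $t$ as soon as it does so for every $t=\lambda'_i$. By \eqref{e:c}, the set $\SVT(c)$ consists of the tableaux of shape $\mu$ with letters in $[N]$ that satisfy \eqref{e:overlap}. The formula now follows from Lemma~\ref{lem:cancel}.

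  For the last statement, begin with the semistandard tableau $T$ whose columns are those of $c$. Its right key is $c$, so it gives equality in \eqref{e:overlap}. If $T\notin\LR(\lambda,\mu)$, then $T=T_{2s}$ in some $r$-string, with $s>\lambda_r-\lambda_{r+1}$. Replace $T$ by $T_{2s-2}$, which again has one letter in each cell. Either $\lambda_r=\lambda_{r+1}$, so that $r$ is not one of the $\lambda'_i$, or $s\geq2$. In both cases Lemma~\ref{lem:string} shows that no $e_{ij}$ changes. The sum of the letters drops at each step, so the process ends in $\LR(\lambda,\mu)$.
\end{proof}

The last statement plays the role of Kumar's refinement of the Parthasarathy--Ranga Rao--Varadarajan conjecture \cite{Kum89}.

\subsection{Removing variables}
\label{sec:remove}

For a set $D=\{d_1<\cdots<d_N\}$ of positive integers, let $R_D$ be the ring homomorphism that sends $x_{d_s}$ to $x_s$ and all other variables to $0$. Say that a set $A$ \emph{fits} $D$ if $|A|_t\leq|D|_t$ for all integers $t$.

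\begin{lemma}
  If $a^{(1)}$ does not fit $D$, then $R_D\las_a=0$. Otherwise $R_D\las_a=\las_{\bar a}$ for a rearrangement $\bar a$ of $a$ with $\bar a^{(1)}\subseteq[N]$. If $a^{(1)}$ and $b^{(1)}$ both fit $D$, then
  \begin{equation}
    \delta(\bar a^{(i)},\bar b^{(j)})=\max_{t\geq0}\bigl(|a^{(i)}|_t+|b^{(j)}|_t-|D|_t\bigr).
    \label{e:deltaD}
  \end{equation}
  \label{lem:remove}
\end{lemma}

\begin{proof}
  For a column $A$ of $a$ and $0\leq s\leq N$, let $\alpha(s)$ be the number of elements of $A$ less than $d_{s+1}$, where $d_{N+1}=\infty$. Then $A$ fits $D$ if and only if $\alpha(s)\leq s$ for all $s$. Right keys commute with increasing relabelings of the letters. So, by \eqref{e:yu}, $R_D\las_a$ enumerates the tableaux with letters in $[N]$ for which each column $K$ of the right key satisfies
  \begin{equation}
    |K|_s\geq\alpha(s)\qquad\text{for } 0\leq s\leq N,
    \label{e:alpha}
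  \end{equation}
  with $\alpha$ taken from the corresponding column of $a$. There are none unless $a^{(1)}$ fits $D$.

  Suppose that it does, and put $\bar\alpha(s)=\max_{s\leq p\leq N}(\alpha(p)-p+s)$. Replacing $\alpha$ by $\bar\alpha$ does not change the solutions of \eqref{e:alpha}. We have $\bar\alpha(0)=0$, $\bar\alpha(N)=|A|$ and $\bar\alpha(s-1)=\max(\alpha(s-1),\bar\alpha(s)-1)$. Therefore $\bar\alpha(s)=|\bar A|_s$, where $\bar A$ is the set of $s\in[N]$ such that
  \[
    \alpha(p)-\alpha(s-1)\geq p-s+1\qquad\text{for some } p \text{ with } s\leq p\leq N.
  \]
  The left side counts the elements of $A$ in $[d_s,d_{p+1})$, so $A\mapsto\bar A$ preserves inclusions. Thus the sets $\bar A$ are the columns of a weak composition $\bar a$, and $R_D\las_a=\las_{\bar a}$.

  Finally, let $\gamma$ be the function attached in the same way to a column of $b$. The right side of \eqref{e:deltaD} is $\max_s(\alpha(s)+\gamma(s)-s)$, and the left side is $\max_s(\bar\alpha(s)+\bar\gamma(s)-s)$, which is at least as large. Conversely, for $s\leq p\leq q$ we have
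  \[
    (\alpha(p)-p+s)+(\gamma(q)-q+s)-s\leq\alpha(q)+\gamma(q)-q,
  \]
  and the case $s\leq q\leq p$ is symmetric.
\end{proof}

\section{Structure constants}
\label{sec:struct}

\subsection{Products of Lascoux polynomials}

We now attach a set of integers to each lattice tableau.

\begin{definition}
  Let $a,b$ be weak compositions, $\lambda=\sort(a)$, $\mu=\sort(b)$ and $T\in\LR(\lambda,\mu)$. For $t\geq0$, put
  \begin{equation}
    \varphi(t)=\max_{i,j\geq1}\bigl(|a^{(i)}|_t+|b^{(j)}|_t-e_{ij}(T)\bigr).
    \label{e:phi}
  \end{equation}
  This function is weakly increasing; let $\ell$ be its eventual value. Define $\col(a,b,T)=\{z_1<\cdots<z_\ell\}$ by
  \[
    z_r=\min\{\,t+r-\varphi(t) \mid \varphi(t)\geq r\,\}.
  \]
  \label{def:col}
\end{definition}

The $z_r$ need not be positive. For example, let $a=(1,0,1)$ and $b=(1)$, and let $T$ be the single cell $\{3\}$. Then every $e_{ij}(T)$ is $0$, the values $\varphi(1),\varphi(2),\ldots$ are $2,2,3,3,\ldots$, and $\col(a,b,T)=\{0,1,3\}$.

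\begin{lemma}
  The set $C=\col(a,b,T)$ has $\ell(\nu(T))$ elements. It fits a finite set $D$ of integers if and only if $\varphi(t)\leq|D|_t$ for all $t\geq0$.
  \label{lem:col}
\end{lemma}

\begin{proof}
  For large $t$, the $(i,j)$ term of \eqref{e:phi} is the size of $[\lambda'_i]\cup K_+(T)^{(j)}$, which is greatest for $i=j=1$. Put $n=\ell(\nu(T))$, so that all letters of $T$ lie in $[n]$. By the lattice condition, the last occurrences of $n,n-1,\ldots,\lambda'_1+1$ appear in the word in this order. None of them is followed by a larger letter, so all of them lie in $K_+(T)^{(1)}$. Thus $\ell=n$.

  When $\varphi(t)>0$ we have $z_{\varphi(t)}\leq t$. So $\varphi(t)\leq|C|_t$ for all $t\geq 0$, which gives one implication. Conversely, suppose that $\varphi(t)\leq|D|_t$ for all $t\geq0$, where $D=\{d_1<d_2<\cdots\}$. Whenever $\varphi(t)\geq r$, we have $d_r\leq d_{\varphi(t)}-(\varphi(t)-r)\leq t+r-\varphi(t)$. Hence $d_r\leq z_r$ for all $r\leq\ell$, and $C$ fits $D$.
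\end{proof}

The structure constants of key polynomials can be negative. They become nonnegative when grouped by shape and first column. Write $[\las_c\mid f]$ for the coefficient of $\las_c$ in $f$.

\begin{theorem}
  Let $a,b$ be weak compositions with $\sort(a)=\lambda$ and $\sort(b)=\mu$. For every partition $\nu$ and finite set $C$ of positive integers, we have
  \begin{equation}
    \sum_{\substack{\sort(c)=\nu\\ c^{(1)}=C}}[\las_c\mid\las_a\las_b]
    =\#\{T\in\LR(\lambda,\mu)\mid\nu(T)=\nu,\ \col(a,b,T)=C\}.
    \label{e:lascoux}
  \end{equation}
  \label{thm:lascoux}
\end{theorem}

\begin{proof}
  Put $N=\ell(\nu)$. Both sides vanish unless $|C|=N$. For a set $D$ of $N$ positive integers, we claim that
  \begin{equation}
    \Pi_NR_D(\las_a\las_b)=\sum_{\substack{T\in\LR(\lambda,\mu)\\ \col(a,b,T)\text{ fits }D}}G_{\nu(T)}(x_1,\ldots,x_N).
    \label{e:fits}
  \end{equation}
  By Lemma~\ref{lem:col}, a tableau $T$ occurs on the right if and only if
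  \begin{equation}
    e_{ij}(T)\geq|a^{(i)}|_t+|b^{(j)}|_t-|D|_t\qquad\text{for all } i,j,t,
    \label{e:cond}
  \end{equation}
  and then $\ell(\nu(T))\leq N$, so its letters lie in $[N]$. Taking $i$ or $j$ large shows that \eqref{e:cond} forces $a^{(1)}$ and $b^{(1)}$ to fit $D$. If one of them does not, both sides of \eqref{e:fits} are therefore zero. If both do, then $R_D(\las_a\las_b)=\las_{\bar a}\las_{\bar b}$ by Lemma~\ref{lem:remove}, and \eqref{e:cond} is condition \eqref{e:overlap} for $\bar a,\bar b$. So the claim follows from Proposition~\ref{prop:product}.

  On the other hand, $\Pi_NR_D\las_c$ equals $G_{\sort(c)}(x_1,\ldots,x_N)$ if $c^{(1)}$ fits $D$, and is zero otherwise. Let $\Delta(C)$ be the difference of the two sides of \eqref{e:lascoux}. Comparing coefficients of $G_\nu$ in \eqref{e:fits} gives
  \[
    \sum_{C\text{ fits }D}\Delta(C)=0
  \]
  for every set $D$ of $N$ positive integers. Only finitely many $\Delta(C)$ are nonzero. If there were any, take $D$ to be such a set with the largest sum of elements. Every other $N$-element set that fits $D$ has a larger sum, so the equation would give $\Delta(D)=0$, a contradiction.
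\end{proof}

\subsection{Products of Schubert polynomials}

\begin{definition}
  For permutations $u,v$, let $\LR(u,v)$ be the set of triples $\tau=(P,Q,T)$ with $P\in\Inc(u)$, $Q\in\Inc(v)$ and $T\in\LR(\mathrm{shape}(P),\mathrm{shape}(Q))$. With $a=K_-(P)$ and $b=K_-(Q)$, put $\nu(\tau)=\nu(T)$, $\col(\tau)=\col(a,b,T)$ and
  \begin{equation}
    \stage(\tau)=\max_{i,j\geq1}\bigl(\delta(a^{(i)},b^{(j)})-e_{ij}(T)\bigr)=\max_{t\geq 0}\bigl(\varphi(t)-t\bigr).
    \label{e:stage}
  \end{equation}
  Call $\tau$ \emph{reduced} if $|\nu(\tau)|=\inv(u)+\inv(v)$, that is, if $P$ and $Q$ are reduced and $T$ has one letter in each cell.
\end{definition}

For example, $\sch_{2143}=\kappa_{(2)}+\kappa_{(1,0,1)}$ and $\sch_{21}=\kappa_{(1)}$. The reduced triples for this pair are shown in Figure~\ref{fig:triples}.

\begin{figure}[ht]
  \[
    \begin{array}{c|c|c|c|c}
      K_-(P) & T & \nu(\tau) & \col(\tau) & \stage(\tau)\\ \hline
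      (2) & \boxed{1} & (3) & \{1\} & 0\\
      (1,0,1) & \boxed{1} & (2,1) & \{1,3\} & 0\\
      (2) & \boxed{2} & (2,1) & \{0,1\} & 1\\
      (1,0,1) & \boxed{3} & (1,1,1) & \{0,1,3\} & 1
    \end{array}
  \]
  \caption{\label{fig:triples}The $4$ reduced elements of $\LR(2143,21)$.}
\end{figure}

Our main result is the following Littlewood--Richardson rule.

\begin{theorem}
  Let $u,v$ be permutations, $\nu$ a partition and $C$ a finite set of positive integers. Let $\Inc(w;\nu,C)$ be the set of tableaux in $\Inc(w)$ with shape $\nu$ and first column $C$. Then
  \begin{equation}
    \sum_w c_{u,v}^w\,\#\Inc(w;\nu,C)=\#\{\tau\in\LR(u,v)\mid\nu(\tau)=\nu,\ \col(\tau)=C\}.
    \label{e:rule}
  \end{equation}
  When $|\nu|=\inv(u)+\inv(v)$, only Schubert structure constants, Edelman--Greene tableaux and reduced triples occur.
  \label{thm:main}
\end{theorem}

\begin{proof}
  Add the coefficients $[\las_c\mid\gro_u\gro_v]$ over all $c$ with $\sort(c)=\nu$ and $c^{(1)}=C$. Expanding the product into Grothendieck polynomials and then using \eqref{e:SY} gives the left side. Using \eqref{e:SY} on each factor and then Theorem~\ref{thm:lascoux} gives the right side. The last statement holds because a contributing $w$ satisfies $\inv(u)+\inv(v)\leq\inv(w)\leq|\nu|$.
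\end{proof}

For example, $\sch_{2143}\sch_{21}=\sch_{4123}+\sch_{3142}$. Each term has one Edelman--Greene tableau. Their shapes are $(3)$ and $(2,1)$ and their first columns are $\{1\}$ and $\{1,3\}$, as in the first two rows of Figure~\ref{fig:triples}.

\begin{remark}
  The positivity in Theorem~\ref{thm:lascoux} fails if the second column is recorded as well, since
  \[
    \kappa_{(1,0,1)}\kappa_{(0,1)}=\kappa_{(2,0,1)}+\kappa_{(1,1,1)}+\kappa_{(1,2)}-\kappa_{(2,1)}.
  \]
  For products of Schubert polynomials the finer sums remain nonnegative, but a rule for them cannot come from multiplying one pair of key polynomials at a time. We do not obtain such a rule, nor one for three or more factors.
\end{remark}

\section{Stability}
\label{sec:stable}

\subsection{The stages of a product}

Setting $x_1=0$ and renumbering the variables sends $\gro_{1\times w}$ to $\gro_w$, and it kills $\gro_w$ when $w_1\neq1$. So $c_{1\times u,1\times v}^{1\times w}=c_{u,v}^w$, as Li \cite{Li14} showed for Schubert polynomials. For $m\geq1$, the \emph{new terms} at stage $m$ are thus the terms $\gro_w$ of $\gro_{1^m\times u}\gro_{1^m\times v}$ with $w_1\neq1$.

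\begin{theorem}
  For all permutations $u,v$ and all $m\geq0$, we have
  \begin{equation}
    \sum_w c_{1^m\times u,1^m\times v}^w\,G_w=\sum_{\substack{\tau\in\LR(u,v)\\ \stage(\tau)\leq m}}G_{\nu(\tau)}.
    \label{e:allstages}
  \end{equation}
  For $m\geq1$, the new terms on the left add up to the terms on the right with $\stage(\tau)=m$. In lowest degree we obtain \eqref{e:main}, with the sum taken over reduced triples.
  \label{thm:stage}
\end{theorem}

\begin{proof}
  Apply Theorem~\ref{thm:main} to $1^m\times u$ and $1^m\times v$, multiply by $G_\nu$, and sum over $\nu$ and $C$. By \eqref{e:SY}, the left side becomes that of \eqref{e:allstages}.

  Adding $m$ to every entry of $P$ and $Q$ identifies $\LR(u,v)$ with $\LR(1^m\times u,1^m\times v)$. It preserves $\nu(\tau)$, and it adds $m$ to the elements of every column of the left keys, hence to those of $\col(\tau)$. So the triples counted on the right are those for which every element of $\col(\tau)$ exceeds $-m$. By Definition~\ref{def:col}, this means that $\varphi(t)\leq t+m$ for all $t\geq 0$, that is, $\stage(\tau)\leq m$. The statement on new terms follows by subtraction, since $G_{1\times w}=G_w$.
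\end{proof}

By Buch's rule and \eqref{e:SY}, the sum over all of $\LR(u,v)$ is $G_uG_v$. For large $m$ we therefore recover \eqref{e:stable}. More precisely, if $G_\nu$ occurs in $G_uG_v$, then its coefficient in \eqref{e:allstages} reaches its final value exactly at the largest $\stage(\tau)$ with $\nu(\tau)=\nu$.

For example, stage $1$ of the product above is
\[
  \sch_{13254}\sch_{132}=\sch_{15234}+\sch_{14253}+\sch_{23154}.
\]
The new term has $S_{23154}=s_{(2,1)}+s_{(1,1,1)}$, as in the last two rows of Figure~\ref{fig:triples}. Notice that the two copies of $s_{(2,1)}$ in $S_{2143}S_{21}$ appear at different stages.

\subsection{Exact stabilization points}

Theorem~\ref{thm:main} also detects the position of the value $1$ in a term. The resulting criterion can be read directly from $u$ and $v$.

\begin{theorem}
  For permutations $u,v$ and $k\geq0$, the following are equivalent:
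  \begin{enumerate}
  \item some term $\gro_w$ of $\gro_u\gro_v$ has $w_{k+1}=1$;
  \item some term $\sch_w$ of $\sch_u\sch_v$ has $w_{k+1}=1$;
  \item the value $1$ is among the first $k+1$ entries of both $u$ and $v$, and
  \begin{equation}
    \bigl|I_k(u)\cap(t,k]\bigr|+\bigl|I_k(v)\cap(t,k]\bigr|\geq k-t\qquad\text{for } 0\leq t<k.
    \label{e:hall}
  \end{equation}
  \end{enumerate}
  \label{thm:position}
\end{theorem}

\begin{proof}
  Clearly (2) implies (1). Assume (1). By Lemma~\ref{lem:columns}(1), the first column $C$ of any tableau in $\Inc(w)$ contains $[k]$ but not $k+1$. The structure constants are nonnegative, so Theorem~\ref{thm:main} gives a triple $\tau=(P,Q,T)$ with $\col(\tau)=C$. Put $a=K_-(P)$ and $b=K_-(Q)$. By Lemma~\ref{lem:col}, we have $\varphi(t)\leq|C|_t$, so
  \begin{equation}
    \varphi(t)\leq t\quad\text{for } t\leq k,\qquad \varphi(t)\leq t-1\quad\text{for } t>k.
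    \label{e:bound}
  \end{equation}
  Since $\varphi(k+1)$ is at least $|a^{(1)}|_{k+1}$ and $|b^{(1)}|_{k+1}$, neither first column contains $[k+1]$. The first half of (3) follows from Lemma~\ref{lem:columns}(1).

  For \eqref{e:hall}, we may assume $k\geq1$. As $z_k=k$, some $t$ has $\varphi(t)=t\geq k$, and \eqref{e:bound} forces $t=k$. So there are columns $A=a^{(i)}$ and $B=b^{(j)}$ with
  \[
    |A|_k+|B|_k-e_{ij}(T)=k.
  \]
  Comparing with \eqref{e:bound} at $k+1$ shows that $k+1\notin A\cup B$. Comparing with \eqref{e:bound} at $t<k$ shows that $|A\cap(t,k]|+|B\cap(t,k]|\geq k-t$. Now Lemma~\ref{lem:columns}(2) gives \eqref{e:hall}.

  Finally, assume (3). By Lemma~\ref{lem:columns}(3), choose reduced $P\in\Inc(u)$ and $Q\in\Inc(v)$ whose left keys $a,b$ have columns $a^{(p)}=I_k(u)$ and $b^{(q)}=I_k(v)$. Let $D=[n]\setminus\{k+1\}$ with $n$ large. By Lemma~\ref{lem:columns}(1), both $a^{(1)}$ and $b^{(1)}$ fit $D$. Apply the last statement of Proposition~\ref{prop:product} to $\bar a,\bar b$. By \eqref{e:deltaD}, it gives a reduced triple $\tau=(P,Q,T)$ with
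  \[
    e_{ij}(T)=\max_{t\geq0}\bigl(|a^{(i)}|_t+|b^{(j)}|_t-|D|_t\bigr)\qquad\text{for all } i,j.
  \]
  Then $\varphi(t)\leq|D|_t$ for all $t$. So $C=\col(\tau)$ fits $D$; in particular, it consists of positive integers and does not contain $[k+1]$.

  For $(i,j)=(p,q)$ both columns lie in $[k]$, and by \eqref{e:hall} the maximum above is attained at $t=k$. Hence $|C|_k\geq\varphi(k)\geq k$. So $k+1$ is the least positive integer missing from $C$. By Theorem~\ref{thm:main}, some term $\sch_w$ of $\sch_u\sch_v$ has a tableau with first column $C$, and $w_{k+1}=1$ by Lemma~\ref{lem:columns}(1).
\end{proof}

For example, for $u=24153$ and $v=2431$, condition (3) holds exactly when $k=3$ or $k=4$. This agrees with the expansion
\[
  \sch_{24153}\sch_{2431}=\sch_{362415}+\sch_{45231}+\sch_{45312}+\sch_{364125}+\sch_{462135}
\]
computed in \cite{AS17}, where $1$ occurs in positions $4$ and $5$.

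For $k\geq1$, define
\begin{equation}
  \zeta_k(u,v)=\begin{cases}|I_k(u)|+|I_k(v)|-k & \text{if \eqref{e:hall} holds},\\ 0 & \text{otherwise}.\end{cases}
\end{equation}

\begin{corollary}
  Let $m\geq1$. For both Schubert and Grothendieck polynomials, the positions of the value $1$ among the new terms at stage $m$ are exactly the numbers $m+k+1$ with $k\geq1$ and $m\leq\zeta_k(u,v)$.
  \label{cor:position}
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{thm:position} to $1^m\times u$ and $1^m\times v$, with $m+k\geq1$ in place of $k$. The first half of (3) is automatic. If $k\leq0$, both sets $I_{m+k}$ are empty and the inequalities fail. If $k\geq1$, these sets are $I_k(u)$ and $I_k(v)$ shifted by $m$. The inequalities with $t\geq m$ then become \eqref{e:hall} for $u,v$, and those with $t<m$ amount to $|I_k(u)|+|I_k(v)|\geq m+k$.
\end{proof}

Thus Li's conjecture holds for each $k$ separately: new terms of type $k$ appear at every stage from $1$ to $\zeta_k(u,v)$, and never afterwards. For example, $\zeta_1(321,321)=1$ and $\zeta_2(321,321)=2$. Taking the maximum over $k$, we recover the theorem of Hardt and Wallach.

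\begin{corollary}[\cite{HW24,HW25}]
  Let $A$ and $B$ be the sets of positions of the nonzero entries in the Lehmer codes of $u$ and $v$. For both Schubert and Grothendieck polynomials, stage $m\geq1$ has a new term if and only if $m\leq\delta(A,B)$.
\end{corollary}

\begin{proof}
  Since $I_k(u)\subseteq A\cap[k]$ and $I_k(v)\subseteq B\cap[k]$, we have $\zeta_k(u,v)\leq\delta(A,B)$ for all $k$. Suppose that $\delta(A,B)>0$, and let $k$ be the largest $t$ that maximizes $|A|_t+|B|_t-t$. Then $k\geq1$ and $k+1\notin A\cup B$, so $u_{k+1}$ is smaller than every later entry of $u$, and likewise for $v$. It follows that $I_k(u)=A\cap[k]$ and $I_k(v)=B\cap[k]$. The choice of $k$ now gives \eqref{e:hall} and $\zeta_k(u,v)=\delta(A,B)$. Apply Corollary~\ref{cor:position}.
\end{proof}

\end{document}
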